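\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathscr H}
\newcommand{\intO}{\int_\Omega}

\title[Triangular systems with nonlinear diffusion]{Global boundedness for triangular reaction-diffusion systems with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider reaction-diffusion systems in which each species has its own diffusion law of porous medium or fast diffusion type, such as $\pa_tu_i-d_i\Delta u_i^{m_i}=f_i(u)$. For linear diffusion it has been known since the 1980s that a triangular structure of the reactions prevents blow-up, whatever their polynomial degree. For nonlinear diffusion, bounded solutions were available when the degree is small compared with the exponents $m_i$. We remove this restriction: triangular systems of any degree have unique global bounded solutions for all $m_i>0$ and in all dimensions. The result allows rough domains, mixed boundary conditions and, under mass control, superlinear intermediate sums. If all $m_i\ge1$, a uniform bound on the mass implies a uniform bound on the solution. The proof applies the $L^p$-energy functions of Morgan and Tang to two auxiliary linear problems attached to the top level set of a species. A duality estimate then bridges the arbitrarily large gap between the diffusion rates of different species. Applications include autocatalytic systems and reversible reactions of high order.
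\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Problem setting}
Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain, and let $\Sigma$ be a closed, possibly empty, subset of $\pa\Omega$. We study the following system for $u=(u_1,\dots,u_N)$:
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\pa_tu_i-\na\cdot\big(a(x)\na\phi_i(u_i)\big)&=f_i(u)&&\text{in }\Omega\times(0,\infty),\\
u_i&=0&&\text{on }\Sigma\times(0,\infty),\\
a(x)\na\phi_i(u_i)\cdot\eta&=0&&\text{on }(\pa\Omega\setminus\Sigma)\times(0,\infty),\\
u_i(\cdot,0)&=u_{i,0}&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $\eta$ is the outer normal and $0\le u_{i,0}\in L^\infty(\Omega)$. The model case is
\begin{equation}\label{model}
\pa_tu_i-d_i\Delta u_i^{m_i}=f_i(u),\qquad d_i>0,\quad m_i>0,
\end{equation}
with Dirichlet or Neumann conditions.

Denote by $V$ the closure in $H^1(\Omega)$ of the Lipschitz functions that vanish near $\Sigma$. We impose the following conditions on the medium and on the diffusion laws.
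\begin{enumerate}[label=(O),ref=O]
\item\label{O} $V$ embeds continuously in $L^q(\Omega)$ for some $q>2$. The matrix $a(x)$ is measurable, symmetric, bounded and uniformly positive definite.
\end{enumerate}
\begin{enumerate}[label=(D),ref=D]
\item\label{D} $\phi_i\in C([0,\infty))\cap C^1([1,\infty))$ is strictly increasing, $\phi_i(0)=0$, and there are $m_i,c_*,c^*>0$ with
\[
c_*s^{m_i-1}\le\phi_i'(s)\le c^*s^{m_i-1}\qquad\text{for }s\ge1.
\]
\end{enumerate}
The embedding in \eqref{O} holds for Lipschitz domains, and for every bounded domain if $\Sigma=\pa\Omega$. The conditions on the reactions are the usual ones.
\begin{enumerate}[label=(F\arabic*),ref=F\arabic*]
\item\label{F1} (local Lipschitz continuity) $f:\R_+^N\to\R^N$ is locally Lipschitz.
\item\label{F2} (quasi-positivity) $f_i(u)\ge0$ whenever $u\in\R_+^N$ and $u_i=0$.
\item\label{F3} (mass control) There are $c_i>0$ and $K_0\ge0$ such that
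\[
\sum_ic_if_i(u)\le K_0\Big(1+\sum_ic_iu_i\Big)\qquad\text{on }\R_+^N.
\]
\item\label{F4} (polynomial growth) There are $K_1,\rho>0$ such that $f_i(u)\le K_1(1+|u|^\rho)$ on $\R_+^N$.
\end{enumerate}

Define $\A:V\to V^*$ by $\langle\A v,\varphi\rangle=\intO a\na v\cdot\na\varphi$. A \emph{solution} on $[0,T]$ is a vector of nonnegative functions $u_i\in L^\infty(\Omega\times(0,T))\cap C([0,T];L^1(\Omega))$ with $\phi_i(u_i)\in L^2(0,T;V)$, $u_i(0)=u_{i,0}$, and
\[
\pa_tu_i+\A\phi_i(u_i)=f_i(u)\qquad\text{in }L^2(0,T;V^*).
\]
It is \emph{global} if it is a solution on every $[0,T]$. Thus boundedness on finite time intervals is part of the definition.

Mass control does not exclude blow-up, even for linear diffusion \cite{PS97,PS23}. The standard additional hypothesis is a \emph{triangular structure}: $f_1$, $f_1+f_2$, $f_1+f_2+f_3$, and so on, possibly with weights, grow at most linearly from above. The simplest example is
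\begin{equation}\label{martin}
\pa_tu-d_1\Delta u^{m_1}=-uv^\beta,\qquad \pa_tv-d_2\Delta v^{m_2}=uv^\beta.
\end{equation}
The problem addressed here is whether the triangular structure prevents blow-up when the diffusion is nonlinear and the degree of the reactions is arbitrary. We show that it does.

\subsection{State of the art}
For $m_1=m_2=1$, global existence for \eqref{martin} with any $\beta\ge1$ is due to Masuda \cite{Mas83}. Hollis, Martin and Pierre \cite{HMP87} introduced the $L^p$-duality method for triangular systems, and Morgan \cite{Mor89} extended it to any number of species and to intermediate sums; see the survey \cite{Pie10}.

The theory for linear diffusion has since advanced in several directions. Quadratic systems are globally solvable in all dimensions \cite{Sou18,CGV19,FMT20}. Quadratic intermediate sums are treated in \cite{MT20} for $n\le2$ and in \cite{BDD25} for $n\le4$. Some two-species systems with super-exponential reactions are handled in \cite{SE26}. Morgan and Tang \cite{MT23} constructed polynomial $L^p$-energy functions adapted to intermediate sums, developing earlier ideas from \cite{MX98,Kou01}, and combined them with duality to treat volume-surface systems. These energies also apply to discontinuous diffusion coefficients that are bounded above and below \cite{FMTY21}.

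Much less is known for \eqref{model}. Laamri and Pierre \cite{LP17} constructed global weak solutions when the reactions are a priori bounded in $L^1$ and $(n-2)_+/n<m_i<2$. Renormalized solutions of entropy-dissipating systems were obtained in \cite{FFKT23}. Neither work gives boundedness. The closest result to ours is that of Fellner, Latos and Tang \cite{FLT20}. They obtain bounded solutions for reactions of degree $\rho$ when
\begin{equation}\label{flt}
m_i>\max\{1,\rho-1\},\qquad\text{and in addition}\quad m_i>\rho-\frac4{n+2}\quad\text{if }n\ge3.
\end{equation}
This condition makes no use of a triangular structure, and it limits the degree once the $m_i$ are fixed. To our knowledge, boundedness for general exponents has remained open even for \eqref{martin}.

Neither of the two standard tools applies directly to \eqref{sys}. The $L^p$-duality method needs maximal regularity for large $p$, which is not available for the rough and degenerate coefficient $\phi_i(u_i)/u_i$. The weights of the $L^p$-energy functions must dominate the ratios of the diffusivities, and $\phi_i'(u_i)/\phi_j'(u_j)$ is unbounded.

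\subsection{Main results and Key ideas}
We use the \emph{intermediate sum condition} in the following form. There are real numbers $\lambda_{ij}$, $j\le i$, with $\lambda_{ii}=1$, and constants $L,r_1,\dots,r_N>0$, such that
\begin{equation}\label{IS}
\sum_{j=1}^i\lambda_{ij}f_j(u)\le h(u):=L\Big(1+\sum_{j=1}^Nu_j^{r_j}\Big),\qquad i=1,\dots,N,\quad u\in\R_+^N.
\end{equation}
Our first theorem concerns the classical triangular structure.

\begin{theorem}[\eqref{O}-\eqref{D}-\eqref{F1}-\eqref{F2}-\eqref{F4}-\eqref{IS}]\label{thm1}
Assume that $\lambda_{ij}\ge0$ and $r_1=\dots=r_N=1$. Then \eqref{sys} has a unique global solution for all nonnegative $u_0\in L^\infty(\Omega)^N$.
\end{theorem}

No relation between $n$, $\rho$ and $m_1,\dots,m_N$ is required. To state the result for superlinear sums, put
\begin{equation}\label{gamma}
\gamma_1=1,\qquad\gamma_j=\gamma_{j-1}\max\Big\{1,\frac{m_{j-1}}{m_j}\Big\},\qquad
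r_j^*=\max\Big\{m_j+\frac1{\gamma_j},\ 1+\frac{m_1}{\gamma_j}\Big\}.
\end{equation}
Both $\gamma_j$ and $m_j\gamma_j$ are nondecreasing in $j$. Hence
\begin{equation}\label{rstar}
\max\{1,m_j\}<r_j^*\le m_j+1.
\end{equation}
If $m_1,\dots,m_N$ is monotone, in either direction, then $r_j^*=m_j+1$ for all $j$. This is always the case for two species.

\begin{theorem}[\eqref{O}-\eqref{D}-\eqref{F1}-\eqref{F2}-\eqref{F3}-\eqref{F4}-\eqref{IS}]\label{thm2}
Assume that $r_j<r_j^*$ for all $j$. Then \eqref{sys} has a unique global solution for all nonnegative $u_0\in L^\infty(\Omega)^N$. If moreover all $m_i\ge1$ and
\begin{equation}\label{massbd}
\sup_{t\ge0}\sum_i\|u_i(t)\|_{L^1(\Omega)}<\infty,
\end{equation}
then
\[
\sup_{t\ge0}\sum_i\|u_i(t)\|_{L^\infty(\Omega)}<\infty.
\]
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item Very fast diffusion, $m_i\le(n-2)/n$, is included. Some diffusion is necessary: if one species is immobile, a triangular system can blow up \cite{MKSZ16}.
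\item Condition \eqref{massbd} holds if $\sum c_if_i\le0$, or if $\sum c_if_i\le K-K'\sum c_iu_i$ with $K'>0$; see Lemma \ref{lem:mass}.
\item If $(\lambda_{ij})$ is the identity, the species can be sorted by their exponents. Theorem \ref{thm2} therefore contains the range \eqref{flt}.
\item We do not treat the endpoint $r_j=r_j^*$, or uniform-in-time bounds when some $m_i<1$. We do not know whether $r_j^*$ is optimal for exponents that are not monotone.
\end{itemize}
\end{remark}

The main idea is to give each of the two tools the part of the problem that it can handle. Near the maximum of a species its diffusivity varies only by a fixed factor, which is the situation that $L^p$-energy functions are made for. The absolute size of this diffusivity is unrelated to that of the other species, but duality with a constant coefficient tolerates a gap of any size. Let $M_k$ be, essentially, the supremum of $u_k$ up to a given time, and let $R$ be a large power of $\max_kM_k$. The proof has five steps.

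\begin{itemize}
\item \textbf{Step 1.} On $\{u_k>M_k/2\}$ the diffusivity lies between $D$ and $\Lambda D$, where $D$ is comparable to $M_k^{m_k-1}$ and $\Lambda$ is fixed. Hence $u_k\le M_k/2+w$, where $w$ solves a linear equation with source $f_k^+$ and a rough coefficient in $[D,\Lambda D]$.

\item \textbf{Step 2.} Let $z$ solve $\pa_tz+D\A z=f_k^+$. For a constant $K\ge z$, the pair $(K-z,w)$ behaves like a triangular system: the first component loses what the second gains. Its $L^p$-energy gives, for every $\eps>0$,
\[
\|w\|_\infty\le C_\eps R^\eps(1+\|z\|_\infty).
\]

\item \textbf{Step 3.} If $f_k^+\le-\pa_tX-\A P+\psi(t)$, then duality gives
\[
\|z\|_\infty\le C_\eps R^\eps\big(1+\|X\|_\infty+D^{-1}\|P\|_\infty+\|\psi\|_{L^1}\big).
\]

\item \textbf{Step 4.} Condition \eqref{IS} provides such an inequality. The species $u_j$ with $j<k$ contribute $u_j$ to $X$ and $\phi_j(u_j)$ to $P$. The term $h(u)$ involves all species, and it is expressed through a potential of the total mass, which is bounded by \eqref{F3}.

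\item \textbf{Step 5.} Induction on $k$ bounds a suitable maximum of powers of the $M_k$ by a sublinear power of itself. The degree $\rho$ enters only through the factor $R^\eps$.
\end{itemize}

The energy in Step 2 is the two-component case of that in \cite{MT23}. Comparison of heat potentials with different diffusion rates, by pointwise kernel bounds, appears in \cite{MP92,SE26}; the energy lets us dispense with such bounds. Potentials of the total mass, and the device of closing a sublinear inequality for the supremum, go back to Kanel \cite{Kan90} and are used in \cite{Sou18,CGV19,FMT20,BDD25}. The resolvent inequality \eqref{Yineq} below is akin to one used for chemotaxis in \cite{FJ20}. What we add is the reduction to the top level set and the resulting separation of the two tools.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec2} contains the local theory and the $L^p$-energy estimate. Section \ref{sec3} develops the duality estimates. The theorems are proved in Section \ref{sec4} and applied in Section \ref{sec5}. Two standard facts about scalar equations are collected in the appendix.

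\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item As in \cite{MT23}, the heading of a statement lists the assumptions that it uses.
\item We write $Q_{\tau,t}=\Omega\times(\tau,t)$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $\|\cdot\|_{p\to p_1}$ is an operator norm. For a function of $(x,t)$, $\|\cdot\|_\infty$ is taken over the cylinder under consideration.
\item Constants $C$ may depend on the data and on a fixed horizon $T\ge1$. They never depend on the quantities called $t_1$, $M_k$, $B$, $D$ and $R$.
\item If $v,w\in V$ and $\Psi$ is Lipschitz with $\Psi(0,0)=0$, then $\Psi(v,w)\in V$. This follows by approximation, and we use it without comment.
\end{itemize}

\section{Construction of $L^p$-energy functions}\label{sec2}

We begin with local solvability and the bound on the mass.

\begin{theorem}[\eqref{O}-\eqref{D}-\eqref{F1}-\eqref{F2}]\label{thm:local}
System \eqref{sys} has a unique solution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $\sup_{t<T_{\max}}\sum_i\|u_i(t)\|_\infty=\infty$.
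\end{theorem}

\begin{proof}
Extend $\phi_i$ as an odd function. Let $\Pi$ be the projection of $\R^N$ onto $[0,\|u_0\|_\infty+1]^N$, so that $f\circ\Pi$ is bounded and Lipschitz. By Lemma \ref{lem:scalar} and the contraction principle in $C([0,t_0];L^1(\Omega))^N$, the system with reactions $f\circ\Pi$ has a solution with $|u_i|\le\|u_0\|_\infty+1$. The time $t_0>0$ depends on the initial data only through $\|u_0\|_\infty$.

Apply Lemma \ref{lem:chain} to $u_i$ with $\Psi'=\min\{\phi_i,0\}$ and $\Psi(0)=0$. By \eqref{F2}, $f_i(\Pi u)\ge0$ where $u_i<0$, so $\intO\Psi(u_i)$ does not increase. Thus $u_i\ge0$, and $u$ solves \eqref{sys}. Uniqueness follows from the $L^1$-estimate in Lemma \ref{lem:scalar} and Gronwall's inequality. The dependence of $t_0$ on the data gives the last assertion.
\end{proof}

\begin{lemma}[\eqref{O}-\eqref{D}-\eqref{F1}-\eqref{F2}]\label{lem:mass}
For $0\le\tau<t<T_{\max}$,
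\[
\intO u_i(t)\le\intO u_i(\tau)+\iint_{Q_{\tau,t}}f_i(u).
\]
In particular, under \eqref{F3}, $\sum_i\|u_i(t)\|_1\le C$ for $t<\min\{T,T_{\max}\}$.
\end{lemma}

\begin{proof}
Use Lemma \ref{lem:chain} with $\Psi'=\min\{\phi_i^+/\eps,1\}$, drop the diffusion term, and let $\eps\to0$. This gives the inequality with $f_i\mathbf 1_{\{u_i>0\}}$ in place of $f_i$. By \eqref{F2}, $f_i\ge0$ on $\{u_i=0\}$. The last claim follows from Gronwall's inequality.
\end{proof}

For a bounded measurable function $\kappa(x,t)\ge D>0$, define $\A_\kappa(t):V\to V^*$ by
\[
\langle\A_\kappa v,\varphi\rangle=\intO\kappa\,a\na v\cdot\na\varphi.
\]
Let $S_\kappa(t,s)$ be the solution operator of $\pa_tw+\A_\kappa w=0$ in the class $L^2(V)\cap H^1(V^*)$. Put $\nu=q/(q-2)$.

\begin{lemma}[\eqref{O}]\label{lem:nash}
The operator $S_\kappa(t,s)$ preserves positivity and is a contraction on every $L^p(\Omega)$. Moreover,
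\begin{equation}\label{ultra}
\|S_\kappa(t,s)\|_{p\to\infty}\le C\big(1+(D(t-s))^{-\nu}\big)^{1/p},\qquad1\le p<\infty,
\end{equation}
where $C$ depends only on the data in \eqref{O}.
\end{lemma}

\begin{proof}
This is Nash's argument \cite{Nas58}. Testing with $(\pm w-k)_+$, $k\ge0$, gives positivity and contractivity on $L^\infty$. The adjoint operator has the same form, so contractivity holds on $L^1$ and hence on $L^p$.

By \eqref{O} and H\"older's inequality,
\[
\|w\|_2^{2+2/\nu}\le C\|w\|_{H^1}^2\|w\|_1^{2/\nu}.
\]
If $\|w(s)\|_1\le1$, the function $y=\|w\|_2^2$ thus satisfies $y'\le-D(cy^{1+1/\nu}-Cy)$. Therefore $y(t)\le C(1+(D(t-s))^{-\nu})$. Combining this $L^1\to L^2$ bound with the same bound for the adjoint gives \eqref{ultra} for $p=1$. The other cases follow by interpolation.
\end{proof}

For an integer $p\ge2$ and $\theta\ge1$, the energy density of \cite{MT23} for two components is
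\[
\HH(y,w)=\sum_{j=0}^p\binom pj\theta^{j^2}y^jw^{p-j},\qquad y,w\ge0.
\]

\begin{lemma}\label{lem:H}
Let $\Lambda\ge1$ and $\theta=\Lambda$. Then $\HH\ge w^p$ and $\HH_y\ge\HH_w$. If $0<D\le\kappa\le\Lambda D$, then for all vectors $\xi,\zeta$ of an inner product space,
\begin{equation}\label{form}
D\,\HH_{yy}|\xi|^2+(D+\kappa)\HH_{yw}\,\xi\cdot\zeta+\kappa\,\HH_{ww}|\zeta|^2\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is clear. For the second,
\[
\HH_y-\HH_w=p\sum_{j=0}^{p-1}\binom{p-1}j\big(\theta^{(j+1)^2}-\theta^{j^2}\big)y^jw^{p-1-j}\ge0.
\]
The left side of \eqref{form} equals
\[
p(p-1)\sum_{j=0}^{p-2}\binom{p-2}j\theta^{j^2}y^jw^{p-2-j}
\Big[D\theta^{4j+4}|\xi|^2+(D+\kappa)\theta^{2j+1}\xi\cdot\zeta+\kappa|\zeta|^2\Big].
\]
Each bracket is nonnegative, because $(D+\kappa)^2\le4\Lambda^2D^2\le4\theta^2D\kappa$.
\end{proof}

The weight $\theta$ depends on $\Lambda$ but not on $D$. This is what makes the next estimate useful.

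\begin{proposition}[\eqref{O}]\label{prop:energy}
Let $0<t-\tau\le T$, $R\ge2$ and $D\ge1/R$. Suppose that $D\le\kappa\le\Lambda D$ and $0\le F\le R$ on $Q_{\tau,t}$. Let $w$ and $z$ solve
\begin{equation}\label{wz}
\pa_tw+\A_\kappa w=F,\qquad\pa_tz+D\A z=F,\qquad w(\tau)=z(\tau)=0.
\end{equation}
Then, for every $\eps>0$,
\[
\|w(t)\|_\infty\le C_\eps R^\eps\big(1+\|z\|_{L^\infty(Q_{\tau,t})}\big),
\]
where $C_\eps$ depends only on $\eps$, $\Lambda$, $T$ and the data in \eqref{O}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:nash}, $0\le w,z\le TR$. Put $K=1+\|z\|_{L^\infty(Q_{\tau,t})}$ and $y=K-z\ge0$. Fix an integer $p\ge2$, and let $\HH$ be as in Lemma \ref{lem:H}.

Since $y$ does not vanish on $\Sigma$, we subtract the linear part of $\HH$ at $(K,0)$. Set
\[
b_1=\HH_y(K,0),\qquad b_2=\HH_w(K,0),\qquad
\mathscr L(s)=\intO\big(\HH(y,w)+b_1z-b_2w\big)(s).
\]
Then $0\le b_2\le b_1\le C_pK^{p-1}$. The derivatives of the integrand with respect to $z$ and $w$ are $b_1-\HH_y$ and $\HH_w-b_2$. They vanish at $z=w=0$, so they belong to $L^2(\tau,t;V)$. The chain rule, justified by mollifying in time, gives
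\begin{align*}
\mathscr L'={}&-\intO\Big(D\HH_{yy}\,a\na y\cdot\na y+(D+\kappa)\HH_{yw}\,a\na y\cdot\na w+\kappa\HH_{ww}\,a\na w\cdot\na w\Big)\\
&+\intO F\,(\HH_w-\HH_y+b_1-b_2).
\end{align*}
By Lemma \ref{lem:H}, applied with the inner product defined by $a(x)$, we have $\mathscr L'\le b_1|\Omega|R$. Also $\mathscr L(\tau)=\theta^{p^2}K^p|\Omega|$. Therefore
\[
\intO w^p(s)\le\mathscr L(s)+b_2\intO w(s)\le C_pK^pR,\qquad\tau\le s\le t.
\]

If $t-\tau\le1/R$, then $w(t)\le1$. Otherwise, Duhamel's formula on $(t-1/R,t)$ and \eqref{ultra} give
\[
\|w(t)\|_\infty\le1+C(1+R^{2\nu})^{1/p}\|w(t-1/R)\|_p\le C_pKR^{(2\nu+1)/p}.
\]
Choose $p$ so that $(2\nu+1)/p\le\eps$.
\end{proof}

\section{Duality method}\label{sec3}

We also write $\A$ for the self-adjoint realization of $\A$ in $L^2(\Omega)$. Its semigroup is a contraction on every $L^p(\Omega)$. By Stein's theorem \cite[Chapter III, Theorem 1]{Ste70}, such a semigroup is bounded and analytic on $L^p$ for $1<p<\infty$. In particular,
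\[
\|\A e^{-s\A}\|_{p\to p}\le C_p/s.
\]
Factor $\A e^{-s\A}=\A e^{-s\A/2}e^{-s\A/2}$, and use $|\Omega|<\infty$ and the dual form of \eqref{ultra}. With $p'=p/(p-1)$ we obtain
\begin{equation}\label{stein}
\|\A e^{-s\A}\|_{1\to1}\le\frac{C_p}s(1+s^{-\nu})^{1/p'},\qquad s>0,\quad1<p<\infty.
\end{equation}

Inequalities in $V^*$ are understood by testing with nonnegative elements of $V$.

\begin{lemma}[\eqref{O}]\label{lem:dual}
Let $\tau,t,R,D,F$ and $z$ be as in Proposition \ref{prop:energy}. Suppose that
\[
F\le-\pa_tX-\A P+\psi\qquad\text{on }(\tau,t),
\]
where $X,P\in L^\infty(Q_{\tau,t})$, $\pa_tX\in L^2(\tau,t;V^*)$, $P\in L^2(\tau,t;V)$, and $\psi\ge0$ is a bounded function of time only. Then, for every $\eps>0$,
\[
\|z\|_\infty\le C_\eps R^\eps\Big(1+\|X\|_\infty+\frac{\|P\|_\infty}D+\|\psi\|_{L^1(\tau,t)}\Big).
\]
\end{lemma}

\begin{proof}
Fix $t'\in(\tau,t]$ and $0\le\varphi_0\in L^2(\Omega)$ with $\|\varphi_0\|_1=1$. The function $\varphi(s)=e^{-D(t'-s)\A}\varphi_0$ solves the dual problem $\pa_s\varphi=D\A\varphi$. It satisfies $\varphi\ge0$, $\|\varphi(s)\|_1\le1$, and
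\[
\intO z(t')\varphi_0=\iint_{Q_{\tau,t'}}F\varphi.
\]
The times $s>t'-1/R$ contribute at most $1$.

If $t'-1/R>\tau$, we use the hypothesis on the remaining interval and integrate by parts. That interval contributes at most
\[
2\|X\|_\infty+\|\psi\|_{L^1(\tau,t)}+\Big(\|X\|_\infty+\frac{\|P\|_\infty}D\Big)\int_\tau^{t'-1/R}\|D\A\varphi(s)\|_1\,ds.
\]
There $D(t'-s)\ge R^{-2}$, so \eqref{stein} gives
\[
\|D\A\varphi(s)\|_1\le\frac{C_pR^{2\nu/p'}}{t'-s}.
\]
The integral is thus at most $C_pR^{2\nu/p'}\log(TR)$. Choose $p$ close to $1$, and take the supremum over $\varphi_0$ and $t'$.
\end{proof}

It remains to put $h(u)$ in the form required by Lemma \ref{lem:dual}. Let $G=(1+\A)^{-1}$ and fix an integer $\ell>\nu$. The formula
\[
G^\ell=\frac1{(\ell-1)!}\int_0^\infty s^{\ell-1}e^{-s}e^{-s\A}\,ds
\]
and \eqref{ultra} show that $G^\ell$ is bounded from $L^1$ to $L^\infty$. The operator $\G=G+G^2+\dots+G^\ell$ is symmetric, preserves positivity, maps $V^*$ to $V$, and has norm at most $\ell$ on every $L^p$. Since $\A G=1-G$, a telescoping sum gives
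\begin{equation}\label{tele}
\A\G=1-G^\ell.
\end{equation}
For the solution of Theorem \ref{thm:local}, define
\[
Z=\sum_ic_iu_i,\qquad\Phi=\sum_ic_i\phi_i(u_i),\qquad Y=\G Z\ge0.
\]
Apply $\G$ to $\pa_tZ+\A\Phi=\sum c_if_i$. By \eqref{F3} and \eqref{tele}, we obtain the pointwise inequality
\begin{equation}\label{Yineq}
\pa_tY+\Phi\le K_0(\ell+Y)+C\|\Phi(t)\|_1.
\end{equation}
Here $\pa_tY$ belongs locally to $L^2(V)$. Since $\Phi$ is bounded on $\{Z\le1/\eps\}$, we also have
\begin{equation}\label{PhiL1}
\|\Phi\|_1\le\eps\intO\Phi Z+C_\eps\qquad\text{for every }\eps>0.
\end{equation}

\begin{lemma}[\eqref{O}-\eqref{D}-\eqref{F1}-\eqref{F2}-\eqref{F3}]\label{lem:Y}\hfill
\begin{enumerate}[label=(\roman*)]
\item For $t<\min\{T,T_{\max}\}$,
\[
\|Y(t)\|_\infty+\iint_{Q_{0,t}}\Phi Z\le C.
\]
\item If $T_{\max}=\infty$, all $m_i\ge1$ and \eqref{massbd} holds, then
\[
\sup_{t\ge0}\Big(\|Y(t)\|_\infty+\iint_{Q_{t,t+1}}\Phi Z\Big)<\infty.
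\]
\end{enumerate}
\end{lemma}

\begin{proof}
Multiply \eqref{Yineq} by $Z$ and integrate. By the symmetry of $\G$, the bound on $\|Z\|_1$ and \eqref{PhiL1},
\begin{equation}\label{L2dual}
\frac12\frac d{dt}\intO YZ+\frac12\intO\Phi Z\le K_0\intO YZ+C.
\end{equation}
Gronwall's inequality bounds $\iint\Phi Z$, and hence $\int\|\Phi\|_1\,dt$. For almost every $x$, \eqref{Yineq} is then a linear differential inequality for $Y(x,\cdot)$, with $Y(0)\le\ell\|Z(0)\|_\infty$. This proves (i).

In case (ii), the constant in \eqref{L2dual} is independent of time. Moreover, $Z\le C_1(1+\Phi)$ for some $C_1$, because $m_i\ge1$. Splitting $G=\int_0^\infty e^{-s}e^{-s\A}ds$ at $s=\eps$ and using \eqref{ultra} gives
\[
\|GZ\|_2\le\eps\|Z\|_2+C_\eps\|Z\|_1.
\]
Since $\|Z\|_2^2\le C_1(\|Z\|_1+\intO\Phi Z)$, a small choice of $\eps$ yields
\[
(K_0+1)\intO YZ\le(K_0+1)\ell\,\|GZ\|_2\|Z\|_2\le\frac14\intO\Phi Z+C.
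\]
Inserted into \eqref{L2dual}, this bounds $\intO YZ$ and $\iint_{Q_{t,t+1}}\Phi Z$ uniformly in $t$.

Finally, \eqref{tele} gives $\A Y\le Z\le C_1(1+\Phi)$. So \eqref{Yineq} implies
\[
\pa_tY+C_1^{-1}\A Y\le K_0Y+C(1+\|\Phi\|_1).
\]
For $t\ge1$, apply Duhamel's formula on $(t-1,t)$, together with \eqref{ultra}, \eqref{PhiL1} and $\|Y\|_1\le\ell\|Z\|_1$. This bounds $\|Y(t)\|_\infty$ uniformly. The times $t\le1$ are covered by (i).
\end{proof}

From now on we assume $r_j<r_j^*$. By \eqref{rstar} we may increase $r_j$ and $L$ so that also $r_j\ge\max\{1,m_j\}$. There is then $\sigma_0\in(0,1)$ such that each $j$ satisfies at least one of
\begin{equation}\label{alt}
\text{(a)}\quad(r_j-m_j)\gamma_j\le\sigma_0,\qquad\qquad\text{(b)}\quad(r_j-1)\gamma_j\le\sigma_0m_1.
\end{equation}

\begin{proposition}[\eqref{O}-\eqref{D}-\eqref{F1}-\eqref{F2}-\eqref{F3}]\label{prop:h}
Let $0\le\tau<t<T_{\max}$, $t-\tau\le T$ and $B\ge1$. Suppose that $u_j\le B^{\gamma_j}$ on $Q_{\tau,t}$ for all $j$, and that
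\begin{equation}\label{C0}
\|Y\|_{L^\infty(Q_{\tau,t})}+\iint_{Q_{\tau,t}}\Phi Z\le C_0.
\end{equation}
Then $h(u)\le-\pa_tX_0-\A P_0+\psi_0$ on $(\tau,t)$, where $X_0,P_0,\psi_0$ have the regularity required in Lemma \ref{lem:dual} and
\[
\|X_0\|_\infty+\|\psi_0\|_{L^1(\tau,t)}\le CB^{\sigma_0},\qquad\|P_0\|_\infty\le CB^{\sigma_0m_1}.
\]
The constant $C$ depends on $C_0$ and $T$, but not otherwise on $\tau$ and $t$.
\end{proposition}

\begin{proof}
We treat the terms of $h$ one at a time. The constant term goes into $\psi_0$.

In case (a) of \eqref{alt}, we use $u_j^{m_j}\le C(1+\Phi)$, which follows from \eqref{D}. Then \eqref{Yineq} and \eqref{C0} give
\[
u_j^{r_j}\le CB^{\sigma_0}(1+\Phi)\le-\pa_t\big(CB^{\sigma_0}Y\big)+C'B^{\sigma_0}(1+\|\Phi\|_1).
\]
By \eqref{PhiL1} and \eqref{C0}, these contributions to $X_0$ and $\psi_0$ obey the stated bound.

In case (b), identity \eqref{tele} gives
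\[
u_j^{r_j}=\A\,\G u_j^{r_j}+G^\ell u_j^{r_j}.
\]
Since $0\le u_j^{r_j}\le CB^{\sigma_0m_1}Z$, we have $0\le\G u_j^{r_j}\le CB^{\sigma_0m_1}Y$. We put $-\G u_j^{r_j}$ into $P_0$. Since $r_j\le m_j+1$,
\[
G^\ell u_j^{r_j}\le C\|u_j^{r_j}\|_1\le C\Big(1+\intO\Phi Z\Big).
\]
This term goes into $\psi_0$, and its time integral is bounded by \eqref{C0}.
\end{proof}

\section{Proof of main results}\label{sec4}

\subsection{Theorem \ref{thm2}: Global existence}
We first extract from \eqref{IS} a bound for $f_k^+=\max\{f_k,0\}$ in terms of $h$ and the preceding reactions.

\begin{lemma}[\eqref{IS}]\label{lem:major}
There are constants $b_k>0$ and $b_{kj}\in\R$ such that
\[
f_k^+\le b_kh-\sum_{j<k}b_{kj}f_j\qquad\text{on }\R_+^N.
\]
\end{lemma}

\begin{proof}
The functions $g_i=h-\sum_{j\le i}\lambda_{ij}f_j$ are nonnegative. The inverse $(\mu_{ij})$ of $(\lambda_{ij})$ is lower triangular with unit diagonal. Hence
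\[
f_k=\sum_{j\le k}\mu_{kj}(h-g_j)\le C\Big(h+\sum_{j<k}g_j\Big).
\]
The right side is nonnegative and has the required form.
\end{proof}

The next lemma reduces the top level set of $u_k$ to a linear problem.

\begin{lemma}[\eqref{O}-\eqref{D}-\eqref{F1}-\eqref{F2}]\label{lem:top}
Let $0\le\tau<t<T_{\max}$ and $M\ge2$, and suppose that $u_k\le M$ on $Q_{\tau,t}$. Put
\[
\kappa=\phi_k'\big(\max\{u_k,M/2\}\big),\qquad D=c_*2^{-|m_k-1|}M^{m_k-1},\qquad\Lambda=4^{|m_k-1|}c^*/c_*.
\]
Then $D\le\kappa\le\Lambda D$. If $w$ solves \eqref{wz} with $F=f_k^+(u)$, then
\begin{equation}\label{top}
u_k(t)\le\frac M2+w(t)+S_\kappa(t,\tau)\Big(u_k(\tau)-\frac M2\Big)_+.
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\kappa$ follow from \eqref{D}. The function $v=(u_k-M/2)_+$ is a Lipschitz function of $\phi_k(u_k)$ that vanishes at $0$. So $v\in L^2(\tau,t;V)$, and $\na\phi_k(u_k)=\kappa\na v$ on $\{v>0\}$.

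Let $\bar w=w+S_\kappa(\cdot,\tau)v(\tau)$. Since $\bar w\ge0$,
\[
\zeta:=(u_k-\bar w-M/2)_+=(v-\bar w)_+\in L^2(\tau,t;V),\qquad\zeta(\tau)=0.
\]
On $\{\zeta>0\}$ we have $v>0$ and $\na\zeta=\na v-\na\bar w$. Lemma \ref{lem:chain}, applied to $u_k-\bar w$ with $\Psi(s)=\frac12(s-M/2)_+^2$, therefore gives
\[
\frac12\intO\zeta^2(t)=-\iint_{Q_{\tau,t}}\kappa\,a\na\zeta\cdot\na\zeta+\iint_{Q_{\tau,t}}(f_k-f_k^+)\zeta\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of global existence]
Fix $T\ge1$ and $t_1<\min\{T,T_{\max}\}$. Set
\begin{equation}\label{MB}
M_j=\max\Big\{2,\ 2\|u_{j,0}\|_\infty,\ \sup_{t\le t_1}\|u_j(t)\|_\infty\Big\},\qquad B=\max_jM_j^{1/\gamma_j}.
\end{equation}
Choose numbers $\sigma_0<\sigma_1<\dots<\sigma_N<1$, with $\sigma_0$ from \eqref{alt}. We prove by induction on $k$ that
\begin{equation}\label{claim}
M_k\le CB^{\sigma_k\gamma_k},\qquad k=1,\dots,N.
\end{equation}

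Assume \eqref{claim} for all indices smaller than $k$; for $k=1$ nothing is assumed. Let $0<t\le t_1$ and $\tau=0$. Take $\kappa,D,\Lambda,F,w$ from Lemma \ref{lem:top} with $M=M_k$, and let $z$ be as in \eqref{wz}. By \eqref{F4}, and since $M_j\le B^{\gamma_N}$ for all $j$, the conditions $0\le F\le R$ and $D\ge1/R$ hold with
\[
R=CB^{\gamma_N\max\{\rho,1\}}\ge2.
\]

By Lemma \ref{lem:Y}(i), Proposition \ref{prop:h} applies. Combine it with Lemma \ref{lem:major} and the equations $f_j=\pa_tu_j+\A\phi_j(u_j)$. We obtain $F\le-\pa_tX-\A P+\psi$, where
\[
X=b_kX_0+\sum_{j<k}b_{kj}u_j,\qquad P=b_kP_0+\sum_{j<k}b_{kj}\phi_j(u_j),\qquad\psi=b_k\psi_0.
\]
Recall that $\gamma_j$ and $m_j\gamma_j$ are nondecreasing, that $\gamma_1=1$, and that $\phi_j(M_j)\le CM_j^{m_j}$. The induction hypothesis then gives
\[
\|X\|_\infty+\|\psi\|_{L^1(\tau,t)}\le CB^{\sigma_{k-1}\gamma_k},\qquad\|P\|_\infty\le CB^{\sigma_{k-1}m_k\gamma_k}.
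\]
Lemma \ref{lem:dual} and Proposition \ref{prop:energy} now show that, for every $\eps>0$,
\begin{equation}\label{wbound}
\|w(t)\|_\infty\le C_\eps B^\eps\Big(B^{\sigma_{k-1}\gamma_k}+B^{\sigma_{k-1}m_k\gamma_k}M_k^{1-m_k}\Big).
\end{equation}

The last term of \eqref{top} vanishes, because $u_{k,0}\le M_k/2$. Take the supremum over $t\le t_1$ in \eqref{top} and absorb $M_k/2$. We find that $M_k$ is bounded by the right side of \eqref{wbound}, with a larger constant. Hence
\[
M_k\le C_\eps B^{\eps+\sigma_{k-1}\gamma_k}\qquad\text{or}\qquad M_k^{m_k}\le C_\eps B^{\eps+\sigma_{k-1}m_k\gamma_k}.
\]
With $\eps=(\sigma_k-\sigma_{k-1})\gamma_k\min\{1,m_k\}$, either alternative gives \eqref{claim}. This is where $m_k>0$ is essential.

By \eqref{MB} and \eqref{claim}, $B\le CB^{\sigma_N}$. Since $\sigma_N<1$, $B$ is bounded independently of $t_1$. Theorem \ref{thm:local} gives $T_{\max}>T$, and $T$ was arbitrary.
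\end{proof}

\subsection{Theorem \ref{thm2}: Uniform-in-time bounds}
Assume that all $m_i\ge1$ and that \eqref{massbd} holds. Let $t_1>0$ be arbitrary, and define $M_j$ and $B$ by \eqref{MB}. We repeat the induction above. This time, for each $0<t\le t_1$, we work on $(\tau,t)$ with $\tau=\max\{0,t-1\}$.

These intervals have length at most $1$. By Lemma \ref{lem:Y}(ii), \eqref{C0} holds on all of them with the same $C_0$. So \eqref{wbound} holds with a constant independent of $t$ and $t_1$.

It remains to bound the last term of \eqref{top}. It vanishes if $\tau=0$. Otherwise $t-\tau=1$, and $D$ is bounded below by a positive constant because $m_k\ge1$. By \eqref{ultra} and \eqref{massbd}, the term is then at most $C\|u_k(\tau)\|_1\le C$, which can be absorbed into the right side of \eqref{wbound}.

Thus \eqref{claim} holds with a constant independent of $t_1$, and again $B\le C$. This completes the proof of Theorem \ref{thm2}.\qed

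\subsection{Proof of Theorem \ref{thm1}}
Adding the $N$ inequalities \eqref{IS} gives \eqref{F3} with $c_j=\sum_{i\ge j}\lambda_{ij}\ge1$. By \eqref{rstar}, $r_j=1<r_j^*$. Hence Theorem \ref{thm2} applies.\qed

\section{Applications}\label{sec5}
In both examples $\Omega$ is a bounded Lipschitz domain in any dimension. The boundary conditions are of Dirichlet, Neumann or mixed type, as in \eqref{sys}.

\subsection{Autocatalytic systems}
Consider
\begin{equation}\label{auto}
\left\{\begin{aligned}
\pa_tu-d_1\Delta u^{m_1}&=\ell_1(u,v)-u^\alpha v^\beta,\\
\pa_tv-d_2\Delta v^{m_2}&=\ell_2(u,v)+u^\alpha v^\beta.
\end{aligned}\right.
\end{equation}
Here $\alpha,\beta\ge1$, and $\ell_1,\ell_2$ are affine functions with $\ell_1(0,v)\ge0$ and $\ell_2(u,0)\ge0$ for $u,v\ge0$. This family contains \eqref{martin} and the Brusselator, Gray--Scott and Schnakenberg models.

Both $f_1\le\ell_1$ and $f_1+f_2=\ell_1+\ell_2$ grow at most linearly. Theorems \ref{thm1} and \ref{thm2}, with Lemma \ref{lem:mass}, give the following result.

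\begin{theorem}
For all $m_1,m_2>0$ and all bounded nonnegative initial data, \eqref{auto} has a unique global solution. It is bounded uniformly in time if $m_1,m_2\ge1$ and either $\ell_1+\ell_2\le0$ on $\R_+^2$, or $\ell_1+\ell_2\le K-K'(u+v)$ on $\R_+^2$ with $K'>0$.
\end{theorem}

\subsection{Reversible reactions}
Let $1\le l<N$ and $\alpha_i\ge1$. The reaction
\[
\alpha_1A_1+\dots+\alpha_lA_l\rightleftharpoons\alpha_{l+1}A_{l+1}+\dots+\alpha_NA_N
\]
with mass action kinetics leads to
\begin{equation}\label{rev}
\pa_tu_i-d_i\Delta u_i^{m_i}=
\begin{cases}-\alpha_i\mathcal R(u),&i\le l,\\ \phantom{-}\alpha_i\mathcal R(u),&i>l,\end{cases}
\qquad
\mathcal R(u)=k_+\prod_{i\le l}u_i^{\alpha_i}-k_-\prod_{i>l}u_i^{\alpha_i},
\end{equation}
where $k_\pm>0$. For this system, \eqref{flt} requires every $m_i$ to be large compared with the orders of both sides of the reaction. In the next theorem, the orders and exponents of the reactants $A_1,\dots,A_l$ are unrestricted.

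\begin{theorem}
Let all $m_i>0$, and assume one of the following:
\[
\text{(i)}\quad\sum_{i>l}\frac{\alpha_i}{\max\{1,m_i\}}\le1,\qquad\qquad
\text{(ii)}\quad l=N-1\ \text{ and }\ \alpha_N<m_N+1.
\]
Then \eqref{rev} has a unique global solution for all bounded nonnegative initial data. It is bounded uniformly in time if all $m_i\ge1$.
\end{theorem}

\begin{proof}
Conditions \eqref{F1}, \eqref{F2} and \eqref{F4} are clear. With $c_i=1/(l\alpha_i)$ for $i\le l$ and $c_i=1/((N-l)\alpha_i)$ for $i>l$, we have $\sum c_if_i=0$. This gives \eqref{F3} and \eqref{massbd}.

For a reactant $A_i$ and a product $A_j$,
\[
f_i\le\alpha_ik_-\prod_{s>l}u_s^{\alpha_s},\qquad f_j+\frac{\alpha_j}{\alpha_i}f_i=0.
\]
So \eqref{IS} holds in any ordering of the species that starts with a reactant, provided that $h$ dominates a suitable multiple of $\prod_{s>l}u_s^{\alpha_s}$.

In case (i), Young's inequality allows the choice $r_j=\max\{1,m_j\}$, which is admissible by \eqref{rstar}.

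In case (ii), give the product the exponent $r=\alpha_N$ and each reactant the exponent $r=1$. If $m_N\ge\min_{i<N}m_i$, list the species by increasing $m_i$, placing reactants first in case of ties. Otherwise list them by decreasing $m_i$. Either list is monotone and starts with a reactant, so $r_j^*=m_j+1$ for every species. Theorem \ref{thm2} applies in both cases.
\end{proof}

In particular, the reaction $A_1+A_2\rightleftharpoons A_3$ has global bounded solutions for all $m_1,m_2,m_3>0$.

\appendix
\section{Technical lemmas}
The following two facts are classical; see \cite{AL83} and \cite{Vaz07}. We include proofs because $\Omega$ and $a$ need not be regular.

\begin{lemma}\label{lem:chain}
Let $\xi\in L^\infty(Q_{\tau,t})\cap C([\tau,t];L^1(\Omega))$ with $\pa_t\xi\in L^2(\tau,t;V^*)$. If $\Psi\in C^1(\R)$ is convex and $\Psi'(\xi)\in L^2(\tau,t;V)$, then
\[
\intO\Psi(\xi(t))-\intO\Psi(\xi(\tau))=\int_\tau^t\langle\pa_t\xi,\Psi'(\xi)\rangle.
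\]
\end{lemma}

\begin{proof}
Write $\xi^\delta=\xi(\cdot+\delta)$. By convexity,
\[
\Psi'(\xi)(\xi^\delta-\xi)\le\Psi(\xi^\delta)-\Psi(\xi)\le\Psi'(\xi^\delta)(\xi^\delta-\xi).
\]
Divide by $\delta$, integrate over $Q_{\tau,t-\delta}$ and let $\delta\to0$. The difference quotients converge to $\pa_t\xi$ in $L^2(V^*)$, and $\Psi'(\xi^\delta)\to\Psi'(\xi)$ in $L^2(V)$.
\end{proof}

\begin{lemma}[\eqref{O}]\label{lem:scalar}
Let $\phi:\R\to\R$ be an odd increasing homeomorphism, $v_0\in L^\infty(\Omega)$ and $g\in L^\infty(Q_{0,T})$. There is a unique $v\in L^\infty(Q_{0,T})\cap C([0,T];L^1(\Omega))$ with $\phi(v)\in L^2(0,T;V)$ such that
\[
\pa_tv+\A\phi(v)=g,\qquad v(0)=v_0.
\]
It satisfies $\|v(t)\|_\infty\le\|v_0\|_\infty+t\|g\|_\infty$. The solutions for two sets of data satisfy
\[
\|v(t)-\tilde v(t)\|_1\le\|v_0-\tilde v_0\|_1+\int_0^t\|g-\tilde g\|_1.
\]
\end{lemma}

\begin{proof}
Consider first the problem $v+\delta\A\phi(v)=b$, with $\delta>0$ and $b\in L^\infty(\Omega)$. Make $\phi$ affine for $|s|>\|b\|_\infty+1$, and minimize the coercive convex functional
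\[
\omega\mapsto\frac\delta2\langle\A\omega,\omega\rangle+\intO\Big(\int_0^\omega\phi^{-1}-b\,\omega\Big)
\]
over $V$. Then $v=\phi^{-1}(\omega)$ is a solution. Testing with $(\pm\omega-\phi(\|b\|_\infty))_+$ gives $\|v\|_\infty\le\|b\|_\infty$, so the modification of $\phi$ has no effect.

Testing the difference of two such problems with Lipschitz approximations of $\operatorname{sign}(\omega-\tilde\omega)$ gives $\|v-\tilde v\|_1\le\|b-\tilde b\|_1$. If $\phi(b)\in V$, testing with $\phi(v)-\phi(b)$ shows that $v\to b$ in $L^1$ as $\delta\to0$. Thus the closure of $v\mapsto\A\phi(v)$ is $m$-accretive and densely defined in $L^1(\Omega)$.

By the Crandall--Liggett theorem with a forcing term \cite[Chapter 10]{Vaz07}, the implicit Euler scheme converges in $L^1(\Omega)$, uniformly in time, to a continuous limit. The two stated estimates pass to the limit. Testing each step with $\phi(v)$ bounds $\phi(v)$ in $L^2(0,T;V)$, so the limit solves the equation.

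For uniqueness, test the difference of two solutions with $\zeta(t)=\int_t^T(\phi(v)-\phi(\tilde v))$. This gives
\[
\iint_{Q_{0,T}}(v-\tilde v)(\phi(v)-\phi(\tilde v))+\frac12\langle\A\zeta(0),\zeta(0)\rangle=0,
\]
and hence $v=\tilde v$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL83} H. W. Alt and S. Luckhaus, Quasilinear elliptic-parabolic differential equations, \emph{Math. Z.} 183 (1983), 311--341.
\bibitem{BDD25} H. Bouton, L. Desvillettes and H. Dietert, Global strong solutions for the triangular Shigesada--Kawasaki--Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions, arXiv:2503.08186.
\bibitem{CGV19} M. C. Caputo, T. Goudon and A. Vasseur, Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension, \emph{Anal. PDE} 12 (2019), 1773--1804.
\bibitem{FFKT23} K. Fellner, J. Fischer, M. Kniely and B. Q. Tang, Global renormalised solutions and equilibration of reaction-diffusion systems with nonlinear diffusion, \emph{J. Nonlinear Sci.} 33 (2023).
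\bibitem{FLT20} K. Fellner, E. Latos and B. Q. Tang, Global regularity and convergence to equilibrium of reaction-diffusion systems with nonlinear diffusion, \emph{J. Evol. Equ.} 20 (2020), 957--1003.
\bibitem{FMT20} K. Fellner, J. Morgan and B. Q. Tang, Global classical solutions to quadratic systems with mass control in arbitrary dimensions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 281--307.
\bibitem{FMTY21} W. E. Fitzgibbon, J. Morgan, B. Q. Tang and H.-M. Yin, Reaction-diffusion-advection systems with discontinuous diffusion and mass control, \emph{SIAM J. Math. Anal.} 53 (2021), 6771--6803.
\bibitem{FJ20} K. Fujie and J. Jiang, Global existence for a kinetic model of pattern formation with density-suppressed motilities, \emph{J. Differential Equations} 269 (2020), 5338--5378.
\bibitem{SE26} \emph{Global existence and uniform bounds for reaction-diffusion systems with super-exponential nonlinearities on bounded domains}, preprint, arXiv:2612.17022.
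\bibitem{HMP87} S. L. Hollis, R. H. Martin and M. Pierre, Global existence and boundedness in reaction-diffusion systems, \emph{SIAM J. Math. Anal.} 18 (1987), 744--761.
\bibitem{Kan90} Ya. I. Kanel, Solvability in the large of a system of reaction-diffusion equations with the balance condition, \emph{Differential Equations} 26 (1990), 331--339.
\bibitem{Kou01} S. Kouachi, Existence of global solutions to reaction-diffusion systems via a Lyapunov functional, \emph{Electron. J. Differential Equations} (2001), No. 68.
\bibitem{LP17} E.-H. Laamri and M. Pierre, Global existence for reaction-diffusion systems with nonlinear diffusion and control of mass, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 571--591.
\bibitem{MX98} S. Malham and J. Xin, Global solutions to a reactive Boussinesq system with front data on an infinite domain, \emph{Comm. Math. Phys.} 193 (1998), 287--316.
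\bibitem{MKSZ16} A. Marciniak-Czochra, G. Karch, K. Suzuki and J. Zienkiewicz, Diffusion-driven blowup of nonnegative solutions to reaction-diffusion-ODE systems, \emph{Differential Integral Equations} 29 (2016), 715--730.
\bibitem{MP92} R. H. Martin and M. Pierre, Nonlinear reaction-diffusion systems, in \emph{Nonlinear Equations in the Applied Sciences}, Academic Press, 1992, 363--398.
\bibitem{Mas83} K. Masuda, On the global existence and asymptotic behavior of solutions of reaction-diffusion equations, \emph{Hokkaido Math. J.} 12 (1983), 360--370.
\bibitem{Mor89} J. Morgan, Global existence for semilinear parabolic systems, \emph{SIAM J. Math. Anal.} 20 (1989), 1128--1144.
\bibitem{MT20} J. Morgan and B. Q. Tang, Boundedness for reaction-diffusion systems with Lyapunov functions and intermediate sum conditions, \emph{Nonlinearity} 33 (2020), 3105--3133.
\bibitem{MT23} J. Morgan and B. Q. Tang, Global well-posedness for volume-surface reaction-diffusion systems, \emph{Commun. Contemp. Math.} 25 (2023).
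\bibitem{Nas58} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.
\bibitem{Pie10} M. Pierre, Global existence in reaction-diffusion systems with control of mass: a survey, \emph{Milan J. Math.} 78 (2010), 417--455.
\bibitem{PS97} M. Pierre and D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, \emph{SIAM J. Math. Anal.} 28 (1997), 259--269.
\bibitem{PS23} M. Pierre and D. Schmitt, Examples of finite time blow up in mass dissipative reaction-diffusion systems with superquadratic growth, \emph{Discrete Contin. Dyn. Syst.} 43 (2023), 1686--1701.
\bibitem{Sou18} P. Souplet, Global existence for reaction-diffusion systems with dissipation of mass and quadratic growth, \emph{J. Evol. Equ.} 18 (2018), 1713--1720.
\bibitem{Ste70} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.
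\bibitem{Vaz07} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.
\end{thebibliography}

\end{document}
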